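# Dichotomy for Voting Systems without Weights

Claude

*Autonomous unpublished manuscript*

**Abstract**

Hemaspaandra and Hemaspaandra showed that a scoring protocol is NP-complete to manipulate exactly when its *diversity*, the number of distinct scores at positions other than the first, is at least two. Their hardness result needs exponentially large weights and an unbounded coalition.

Which scoring rules stay hard when the weights are taken away? We answer this for all rules whose scores are of subexponential size, that is, $2^{m^{o(1)}}$ for $m$ candidates. If the diversity grows polynomially in $m$, then manipulation is NP-complete with just two unweighted manipulators, however irregular the scores may be. Otherwise it is not NP-hard for unweighted coalitions of any size, under a subexponential hardness assumption for SAT. We also show that the size restriction cannot be dropped and that, as Hemaspaandra and Schnoor conjectured, "not NP-hard" cannot be improved to "in P."

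## 1 Introduction

An $m$-candidate scoring protocol is an integer vector $\alpha=(\alpha_1,\ldots,\alpha_m)$ with $\alpha_1\ge\cdots\ge\alpha_m$. Each voter ranks all the candidates and gives $\alpha_i$ points to the one ranked $i$th. The candidates with the highest total win. A *general scoring function* $f$ maps $0^m$, in polynomial time, to an $m$-candidate protocol. It is *pure* if each of its vectors arises from the previous one by inserting a score.

Bartholdi, Tovey, and Trick [BTT89] proposed computational hardness as a defense against strategic voting. For weighted voters, Hemaspaandra and Hemaspaandra [HH07] determined which scoring protocols offer this defense. Define the *diversity* of $\alpha$ as
$$d(\alpha)=\|\{\alpha_i\mid 2\le i\le m\}\|.$$
They proved that weighted coalitional manipulation is NP-complete if $d(\alpha)\ge2$ and is in P otherwise, and they extended this to general scoring functions. Their reduction is from PARTITION, so it relies on binary weights and on having many manipulators.

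Much less has been known without weights. Xia, Conitzer, and Procaccia [XCP10] constructed a particular scoring rule that is hard for two manipulators. Betzler, Niedermeier, and Woeginger [BNW11] and Davies et al. [DKNW11] proved the same for Borda, building on a scheduling result of Yu, Hoogeveen, and Lenstra [YHL04]. Baumeister and Rothe [BR12] posed the classification of all scoring rules as an open problem. Hemaspaandra and Schnoor [HS16] showed that bounded diversity puts the problem in P. They also conjectured that pure rules admit no dichotomy into P and NP-complete. We know of no earlier hardness theorem whose only hypotheses concern the number and size of the scores.

The problem we study is the following.

Unweighted Coalitional Manipulation Problem, $\mathrm{CMP}_f$

**Given:** A list of $m$ candidates, a list of unweighted votes, a number $k$ of manipulators in unary, and a preferred candidate $p$.

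**Question:** Can $k$ more votes be cast so that $p$ is a winner with respect to $f(0^m)$?

Every result below also holds if "a winner" is replaced by "the unique winner."

The *spread* $\mathrm{spr}(\alpha)$ is $\alpha_2-\alpha_m$ divided by the least positive difference among $\alpha_2,\ldots,\alpha_m$. It is 1 if $d(\alpha)=1$. We prove that every $f$ with polynomially growing diversity and spread $2^{m^{o(1)}}$ is NP-complete to manipulate with two manipulators. This covers, for example, the Dowdall rule $(1,\frac12,\ldots,\frac1m)$ scaled to integers, the rules $\alpha_i=(m-i)^2$ and $\alpha_i=\lfloor m/i\rfloor$, and every rule with distinct, polynomially bounded scores. Two is the least possible coalition size, since the problem for one manipulator is in P [BTT89].

Section 2 gives a single reduction that works for all sufficiently diverse vectors. Section 3 derives the dichotomy and shows its limits.

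## 2 Main Result: Two Unweighted Manipulators Suffice

Let $b(\alpha)=1+\lceil\log_2(m\cdot\mathrm{spr}(\alpha))\rceil$.

**Theorem 2.1** *There are a constant $c$ and a polynomial-time algorithm with the following property. Given $n\ge 2$, a CNF formula of length at most $n$, and a scoring protocol $\alpha$ with $d(\alpha)\ge(n\,b(\alpha))^c$, the algorithm outputs an unweighted election under $\alpha$ in which two manipulators can make $p$ win if and only if the formula is satisfiable.*

We first restate manipulation as a packing problem. A multiset $A$ has $|A|$ *entries*, and its distinct elements are its *values*. The multiset $2A$ has two *items* for each entry. A *bin* has two slots and a capacity. A list $C$ of bins *packs* a multiset $Y$ if the items of $Y$ can be placed, one in every slot, so that no bin's sum exceeds its capacity.

We say that $Y'$ *dominates* $Y$ if they have the same size and, for each $i$, the $i$th smallest item of $Y'$ is at least that of $Y$. A list that packs $Y'$ then also packs $Y$.

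The next observation adapts the approach taken for Borda in [BNW11, DKNW11].

**Observation 2.2** *Let $d(\alpha)\ge2$ and $A=\{\alpha_3,\ldots,\alpha_m\}$. Let $C$ be a list of $m-2$ bins, each capacity being a sum of two (possibly equal) values of $A$. In polynomial time we can construct an election that two manipulators can make $p$ win if and only if $C$ packs $2A$.*

**Proof** The candidates are $p$, a dummy $z$, and the bins. Take all cyclic shifts of an order that has $z$ first and $x$ in position $j$, and swap $z$ and $x$ in the unshifted vote. Relative to the other candidates, this group of votes gives $x$ an extra $\alpha_1-\alpha_j$ points, at the expense of $z$. For a bin of capacity $\alpha_j+\alpha_l$, use the groups for $j$ and for $l$.

We may assume that the manipulators rank $p$ first. Then $z$ cannot beat $p$, so we may assume that they rank $z$ second. Now $p$ wins exactly if no bin receives more than its capacity. Conversely, a packing defines a 2-regular bipartite multigraph between bins and positions. It splits into two perfect matchings, which are the two votes.

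For the unique-winner version, use in place of each capacity the next larger sum of two values. Bins for which there is no larger sum get no groups. Give each candidate other than $z$ and these bins one more group, with $j=m$. ❑

The difficulty is that $A$ is not ours to choose. We need bins that absorb almost all of $2A$ and leave only items that we select.

Call a set $V$ of values of $A$ *free* if there is an $\eta\ge0$ such that the elements of $V$ are more than $2\eta$ apart and the following holds. For each nonempty $X\subseteq V$ of even size there is a list $C_0$ of *filler* bins such that, for every list $C$ of $|X|/2$ bins with capacities at most $2\max X$,
$$C\text{ packs }X\ \Longrightarrow\ C\cup C_0\text{ packs }2A\ \Longrightarrow\ C+2\eta\text{ packs }X .$$
Here $C+2\eta$ is $C$ with every capacity raised by $2\eta$. All our filler capacities will be sums of two values of $A$.

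**Claim 2.3** *Let $K\ge2$, $A=\{\alpha_3,\ldots,\alpha_m\}$, and $b=b(\alpha)$. If $A$ has at least a suitable polynomial in $K$ and $b$ many values, then it has a free set of $K$ values. The set, and the fillers for a given $X$, can be computed in polynomial time.*

We prove the claim after deriving the theorem from it.

**Proof of Theorem 2.1** By the standard transformation [Tov84], and after multiplying $n$ by a constant, we may assume the following. The formula has at most $n$ variables, each clause has two or three literals, and each variable occurs once positively and twice negatively.

Take a free set of $K=\Theta(n^4b)$ values, and let $\sigma>2\eta$ be the least distance between two of them. Split the set into consecutive triples. For some $\varepsilon$, at least a $1/b$ fraction of the triples have diameter in $(\varepsilon/2,\varepsilon]$. Call the least element of such a triple its *anchor*. Anchors are more than $\varepsilon/2$ apart.

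Choose $6n$ of these triples so that distinct unordered pairs of their anchors, with repetition allowed, have sums differing by more than $20n\varepsilon$. This can be done greedily, since at each step $O(n^3)$ intervals are forbidden and each contains $O(n)$ anchors.

The set $X$ is a union of *clusters*, taken from different chosen triples.

- Each positive occurrence gets the two extreme values of one of the $n$ triples of largest diameter.
- Each variable gets all of one of the next $n$ triples.
- Each negative occurrence gets the two lowest values of a remaining triple.
- Each clause gets as many values of a remaining triple as it has literals.

Each occurrence, with cluster $w<w'$, has two bins. Let $u_0<u_1<u_2$ be the cluster of its variable, and let $x'<x$ be the two largest values in the cluster of its clause. Its *clause bin* has capacity $\max(x+w,\,x'+w')$, which forbids the pair $(x,w')$. Its *variable bin* is as follows.

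| Occurrence | Capacity | Forbidden pairs |
|---|---|---|
| positive | $u_0+w'$ | $(u_1,w')$, $(u_2,w')$ |
| first negative | $\max(u_0+w',\,u_1+w)$ | $(u_1,w')$, $(u_2,w)$, $(u_2,w')$ |
| second negative | $\max(u_1+w',\,u_2+w)$ | $(u_2,w')$ |

For a positive occurrence we have $w'-w\ge u_2-u_0$. For a negative one we have $w'-w\le u_2-u_0-\sigma$. So every forbidden pair exceeds the capacity by at least $\sigma$, and every other pair from the bin's two clusters fits. Let $C$ be the list of these at most $6n$ bins.

First suppose that the formula is satisfiable. Each clause *claims* one true occurrence. A claimed occurrence puts $w$, with $x$, in its clause bin and $w'$ in its variable bin. An unclaimed occurrence puts $w'$ in its clause bin, with another value of the clause, and $w$ in its variable bin. In the order of the table, a true variable distributes $u_0,u_1,u_2$ and a false one distributes $u_2,u_0,u_1$. Thus $C$ packs $X$.

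For the converse, suppose that $C+2\eta$ packs $X$. The total capacity exceeds the sum of $X$ by at most $18n\varepsilon$. So the anchors of the two items in a bin have a sum within $20n\varepsilon$ of the sum of the anchors of its intended clusters. Hence each bin holds one item from each intended cluster. The forbidden pairs are still forbidden, because $2\eta<\sigma$.

The largest value of each clause therefore forces one of its occurrences to put $w'$ in its variable bin. Call that occurrence claimed. If a positive occurrence is claimed, its variable bin holds $u_0$. The first negative bin then holds $u_1$ and the second holds $u_2$, so neither negative occurrence is claimed. Thus the claimed occurrences can all be made true.

So $C\cup C_0$ packs $2A$ if and only if the formula is satisfiable, and Observation 2.2 finishes the proof. ❑

It remains to prove Claim 2.3. We show that $A$ either has a stretch that is nearly symmetric about some point, or can be reduced to two parts that are far apart. In the first case we obtain a free set directly. In the second, we either use one part to delete items from the other, or find a nearly symmetric stretch inside one part. Every step is a search through polynomially many cases, a convex hull computation, or a bipartite matching, so we do not comment further on running time.

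**Basic tools**

*Pairing* two items means creating a bin whose capacity is their sum. *Matching* two entries means creating two such bins. *Twinning* an entry means pairing its two items with each other.

Let $P$ and $Q$ be disjoint submultisets of $A$. A *typed list* is a list of bins with $2|P|$ slots marked $P$ and $2|Q|$ slots marked $Q$, in which bins of types $PP$, $PQ$, and $QQ$ have capacities at most $2\max P$, $\max P+\max Q$, and $2\max Q$, respectively.

We call $(P,Q)$ *exposed* if there are fillers $C_0$ with the following property. For every typed list $C$, the list $C\cup C_0$ packs $2A$ if and only if $C$ can be packed with $2P$ in its $P$ slots and $2Q$ in its $Q$ slots. A free set of either side is then free in $A$, as we see by twinning the other side.

*Trimming.* Let $Y$ consist of the entries of $A$ in some interval, and twin all other entries. The twin bins below $Y$ must hold exactly their own items, because their total capacity is the least possible sum of that many items. The bins meant for $Y$ therefore receive a multiset that dominates $2Y$. So free sets and exposed pairs of $Y$ are also such in $A$. For the same reason we may trim either side of an exposed pair. We also translate and rescale whenever convenient.

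*Records.* Let $F(u)$ be the number of entries less than $u$. Given a *center* $y$, let
$$g(u)=F(u)+F(2y-u).$$
Suppose that $g$ attains its minimum over $[u_0,u_1]$ at $u_0$, and let $T\geq 1$ be an integer. On this interval define
$$N(u)=\min\Bigl(T,\ \min_{u\le v\le u_1}g(v)-g(u_0)\Bigr).$$
For $u<u'$ we have $g(u')-g(u)\le F(u')-F(u)$, and so $0\le N(u')-N(u)\le F(u')-F(u)$. Also $N(u_0)=0$. Hence there is a multiset of entries in $[u_0,u_1)$ that has exactly $N(u)$ entries below each $u$. We call these entries the *records*.

**Lemma 2.4** *Let $s<\beta\le y$ and $t=2y-s$, and let $Y$ consist of the entries in $[s,t)$. Suppose that $g\ge g(s)$ on $[s,y]$ and that $g\ge g(s)+T$ on $[\beta,y]$, where $T\ge1$ is an integer. Then there are $T$ entries $Q\subseteq Y$ below $\beta$ such that:*

1. *The items of $2(Y\setminus Q)$ can be paired with all sums less than $2y$.*
2. *If $X'\subseteq2Y$ consists of $2T$ items below $y$, and $2Y\setminus X'$ can be paired with all sums less than $2y$, then $X'$ dominates $2Q$.*

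**Proof** Let $Q$ be the records on $[s,y]$. For $s\le u\le y$, the entries of $Y$ below $u$ outnumber those that are at least $2y-u$ by $g(u)-g(s)\ge N(u)$. By Hall's theorem, all entries of $Y$ that are at least $y$ can be matched to entries of $Y\setminus Q$ below $y$, with sums less than $2y$. Twin the rest of $Y\setminus Q$. This proves part 1.

In part 2, for each $v\in[s,y]$, an item that is at least $2y-v$ needs a partner below $v$. So $X'$ has at most $2(g(v)-g(s))$ items below $v$. It therefore has at most $2N(u)$ items below each $u\in[s,y]$. ❑

**Reflecting about a center**

The next two lemmas share a setting, which we call a *frame*. Let $a=\min A$, let $y>a$ be the center, and put $R=y-a$. Let $0<\omega\le R/100$, and let $S$ consist of the entries in $[a,a+\omega]$. Let $g_0$ be a lower bound for $g$ on $[y,y+0.6R]$.

For $y\le t\le t'$, the *ring* $[t,t')$ is a bipartite graph. Its vertices are the *highs*, which are the entries in $[t,t')$, and the *lows*, which are the entries in $[2y-t',2y-t)$. A low and a high are adjacent if their sum is less than $2y$. For $t\le u\le t'$:

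- The lows that are at least $2y-u$ outnumber the highs below $u$ by $g(t)-g(u)$.
- The highs that are at least $u$ outnumber the lows below $2y-u$ by $g(t')-g(u)$.

Neighborhoods are nested, so by Hall's theorem these differences determine how many lows and highs must stay unmatched. We also use the Mendelsohn–Dulmage theorem [MD58]: if one matching covers a given set of lows and another covers a given set of highs, then some maximum matching covers both sets.

For $t\in[y,y+R/5]$, let $\phi_t(x)$ be 0 if $x<2y-t$, let it be 2 if $x\ge t$, and let it be 1 otherwise. Extend $\phi_t$ to multisets by summing. Note that $2y-t\ge a+0.8R$.

A pair of items is *$t$-safe* if no pair of items with at most the same sum has larger $\phi_t$. The following pairs are $t$-safe.

- **(a)** A pair with sum less than $2y$ and with $\phi_t=2$. Indeed, $\phi_t\ge3$ forces a sum of at least $2y$.
- **(b)** A pair $(x,x)$ with $x\ge t$ or $x<a+0.4R$.
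- **(c)** A pair $(s,x)$ with $s\in S$ and $x<y+0.6R$, provided that $s=a$ or $x$ is not *$t$-critical*. Here $x$ is $t$-critical if it lies in $[2y-t-\omega,2y-t)\cup[t-\omega,t)$.

To check (c), note that each item of a competing pair is at most $x+(s-a)$, and so has $\phi_t$ at most $\phi_t(x)$. This settles the case $\phi_t(x)=0$. If $\phi_t(x)=1$, then $s+x<a+t\le2(2y-t)$, so one competing item has $\phi_t=0$. If $\phi_t(x)=2$, then (a) applies.

Suppose that the fillers arise from $t$-safe pairs covering $2A\setminus X$. If some packing leaves the items $X'$ to the other bins, then
$$\phi_t(X')\ge\phi_t(X).\tag{1}$$

**Lemma 2.5** *In a frame, let $q$ be the multiplicity of $a$. Let $T\ge1$ and $J\ge30K^2(1+T/q)$ be integers with $J\omega\le R/5$ and $|S|\ge4KT$. Suppose that each cell $[y+j\omega,\,y+(j+1)\omega)$, $0\le j<J$, contains an entry and contains a point at which $g\le g_0+T$. Then $A$ has $K$ free values.*

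**Proof** We may round $g_0$ up to an integer. Put $\delta=\lfloor q/(2K)\rfloor$. Define the *level* of a cell as $\lfloor(\min g-g_0)/(\delta+1)\rfloor$, with the minimum taken over the cell. There are $L\le1+2KT/q$ possible levels.

Among any $2L+1$ consecutive cells, some interior cell has a level no greater than that of either neighbor. Otherwise the levels would strictly rise and then, after at most one tie, strictly fall, which allows only $2L$ cells.

Form $K$ groups of $2L+11$ consecutive cells, and choose such a cell among the first $2L+1$ of each group. Let $t_i$ minimize $g$ on the $i$th chosen cell. Then
$$g(t_i)\le g_0+T,\qquad g(t_i)\le g(u)+\delta\quad\text{whenever }|u-t_i|\le\omega .$$
Let $x_i$ be an entry lying two cells to the right of $t_i$, so that $t_i+\omega<x_i<t_i+3\omega$. We show that $\{x_1,\ldots,x_K\}$ is free with $\eta=3\omega$. These values are more than $6\omega$ apart, and none is $t_j$-critical for any $j$.

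Given $X$, set aside one entry for each of its elements. Put $t_0=y$ and $t_{K+1}=y+0.6R$, and consider the rings $[t_i,t_{i+1})$ without these entries. Call an entry critical if it is $t_i$-critical for some $1\le i\le K$. Each ring has a single maximum matching that meets whichever of the following bounds apply to it.

- For $i\ge1$, at most $T+1$ lows are unmatched, and at most $\delta$ of them are critical. The second bound holds because $x_i$ is adjacent to no critical low of its ring.
- For $i<K$, at most $T$ highs are unmatched, and at most $\delta$ of them are critical.

Create bins for these matchings. Then treat the remaining entries as follows.

1. Match the at most $2K\delta\le q$ unmatched critical entries to entries equal to $a$.
2. Match the other unmatched entries counted above to entries of $S$.
3. Each entry set aside has one item not needed for $X$. Pair these items with the items of $|X|/2$ further entries of $S$.
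4. Twin all other entries that were not set aside. These are lows of the innermost ring, entries that are at least $t_K$, and entries below $a+0.4R$.

At most $4KT$ entries of $S$ are used in steps 1–3. By (a)–(c), every pair is $t_i$-safe for all $1\le i\le K$.

If $C$ packs $X$, then $C$ and these fillers pack $2A$. Conversely, suppose that a packing of $2A$ leaves $X'$ to $C$. We have
$$\phi_{t_i}(X)=|X|+|X\cap[t_i,\infty)|\quad\text{and}\quad\phi_{t_i}(X')\le|X|+|X'\cap[t_i,\infty)|.$$
By (1), $X'$ dominates $\{t_i\mid x_i\in X\}$. Since $x_i<t_i+\eta$, the list $C+2\eta$ packs $X$. ❑

**Lemma 2.6** *In a frame, let $P\subseteq S$ consist of the smallest $|P|$ entries of $A$, and let $T\ge1$ be an integer with $|S|\ge|P|+3T$. Suppose that $g(y)\le g_0+2T$, and that $g\ge g(y)+T$ on some interval $[t,t+\omega]\subseteq[y,y+R/5]$. Then $(P,Q)$ is exposed for some $Q$ with $|Q|=T$.*

**Proof** Let $t_0$ minimize $g$ on $[y,t+\omega]$, and let $Q$ be the records on $[t_0,t+\omega]$. There are $T$ of them, all below $t$. The function $N$ jumps just after each value $v$ of $Q$. So the minimum defining $N(v)$ is attained at $v$, and $N(v)=g(v)-g(t_0)$.

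In the ring $[y,t_0)$, match all the highs and twin the remaining lows.

Next consider the ring $[t_0,y+0.6R)$ with $Q$ removed. The lows that are at least $2y-u$ outnumber the available highs below $u$ by
$$g(t_0)-g(u)+|Q\cap[t_0,u)|.$$
This is at most 0 for $u\le t+\omega$, and it is always at most $3T$. So we can match all lows of this ring except for at most $3T$, each of which is below $2y-t-\omega$. Match those to entries of $S\setminus P$. Twin everything else outside $P\cup Q$.

At a value $u=v$ of $Q$ the displayed quantity is 0. So the lows in $[2y-v,2y-t_0)$ are matched to exactly the available highs in $[t_0,v)$. It follows from (a)–(c) that all pairs are $v$-safe.

If a typed list $C$ has a packing that respects its marks, then $C$ and the fillers pack $2A$. Conversely, suppose that a packing of $2A$ leaves $X'$ to $C$. A $PP$ bin holds two items below $a+0.8R$, and a $PQ$ bin holds at least one. Place these items in the $P$ slots. They have $\phi_v=0$, and they dominate $2P$ because $2P$ consists of the smallest items.

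Now (1), with $X=2P\cup2Q$, shows that for each value $v$ of $Q$ the $Q$ slots hold at least as many items from $[v,\infty)$ as $2Q$ contains. So the contents of the $Q$ slots dominate $2Q$. ❑

**Exposing two parts**

**Lemma 2.7** *Let $B\ge K$. If $A$ has at least a suitable polynomial in $B$ and $b$ many values, then either $A$ has $K$ free values, or it has an exposed pair $(P,Q)$ in which $P$ has exactly $B$ values and $|Q|\ge K|P|$.*

**Proof** Put $J=30K^2(1+12KB)$, $D=1000J$, and $\omega=1/D$.

A *run* consists of the entries of $B$ consecutive values, none of which has more than twice the multiplicity of the first. Any $Bb$ consecutive values contain a run. Indeed, if the run that we try fails, we restart at the offending value, and the multiplicity can double at most $b-1$ times.

Take many disjoint runs. Keep at least a $1/b$ fraction of them whose first multiplicities lie in a common range $[\tau,2\tau)$, with $\tau$ an integer. Each kept run has between $\tau$ and $4B\tau$ entries. Put $T=4KB\tau$.

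Group the kept runs into *zones* of $80KBD$ consecutive runs. Each zone has at least $20DT$ entries. Among $b(4D+1)$ zones, some $4D+1$ have lengths within a factor of two of one another. Normalize so that the first of these starts at 0 and the last starts at 1. Both then have length at most $\omega/2$. Trim away the entries below 0.

Let $\Phi$ be the lower convex hull of the points $(v,F(v))$, where $v$ ranges over the values in $[0,1]$. Then $E=F-\Phi$ is nonnegative on $[0,1]$ and vanishes at the corners of $\Phi$.

*Case 1: $E\ge T$ throughout $[0.1,0.6]$.* Then $\Phi$ has an edge $[s,t]$ with $s<0.1$ and $t>0.6$. For the center $y=(s+t)/2>0.3$ and $u\in[s,y]$, we have
$$g(u)-g(s)=E(u)+E(2y-u).$$
So Lemma 2.4 applies with $\beta=0.1$ and gives $T$ entries $Q$. Let $P$ be the first run of the zone that starts at 1. Trim to $[s,\max P]$, use the pairs of Lemma 2.4 as fillers, and twin the entries in $[t,1)$.

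Consider a packing of all the items by these fillers and a typed list. Neither the fillers from Lemma 2.4 nor the $QQ$ bins can hold an item that is at least $t$. A $PQ$ bin can hold at most one, since its capacity is less than $1.2$. By counting, the items that are at least $t$ fill exactly the twin bins and the $P$ slots.

The total capacity of the twin bins forces them to hold their own items. So the $P$ slots hold $2P$, and the $Q$ slots hold items below $0.2<y$. By Lemma 2.4, the latter dominate $2Q$. Thus $(P,Q)$ is exposed.

*Case 2: $E(y)<T$ for some $y\in[0.1,0.6]$.* Use $y$ as the center, so that $R=y$. By convexity, for $u\in[y,1.6y]$ we have
$$g(u)\ge2\Phi(y)+E(u)>g(y)-2T+E(u).\tag{2}$$
So we may take $g_0=g(y)-2T$.

Suppose that $g\ge g(y)+T$ on some closed subinterval of $[y,1.2y]$ of length $\omega/2$. Then Lemma 2.6 applies, with $\omega/2$ in place of $\omega$ and with $P$ the first run of the zone that starts at 0.

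Suppose not. Then each of the $J$ cells of length $\omega$ contains a point at which $g\le g_0+3T$. Each cell also contains an entry. To see this, note that to the right of $y$ the slope of $\Phi$ is at least $\Phi(y)/y\ge20DT-T\ge6DT$. On the first half of an empty cell we would thus have $E\ge3T$, and so $g>g(y)+T$ by (2), contrary to our supposition. Since 0 has multiplicity at least $\tau$, Lemma 2.5 applies with $3T$ in place of $T$. ❑

**Using one part to delete from the other**

**Lemma 2.8** *There is a polynomial $B=B(K)\ge K$ such that, if $(P,Q)$ is exposed, $P$ has exactly $B$ values, and $|Q|\ge K|P|$, then $A$ has $K$ free values.*

**Proof** Put
$$\omega=500K^4,\quad J=30K^2(1+25K^3),\quad r=J\omega,\quad D=4r^2,\quad M=2K^3D^2,$$
and let $B=MK(D+2)$. A *window* consists of the entries of $K$ consecutive values of one side.

We try to make the values of some window $W$ free, with $\eta=0$, as follows. Trim its side to $W$, and select $|W|$ entries of the other side $Z$ as *deleters*. Given $X$, pair the items of $2W\setminus X$ with the items of $|W|-|X|/2$ deleters, and twin the unused deleters. Call the bins of the first kind *cross bins*.

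It suffices to choose fillers for the rest of $Z$ that force each cross bin to hold a $Z$-item at least as large as intended. Its $W$-item is then at most as large as intended, so the items of $2W$ that remain dominate $X$.

If some value on one side has multiplicity at least the size of a window on the other, we trim its side to that one value and are done. Assume that this does not happen. The side $P$ has a window of size at most $K|P|/B\le|Q|/B$, so $Q$ must have more than $B$ values.

Let $W$ be a window of least diameter among those on both sides. Rescale this diameter to 1, put $w=|W|$, and let $Z$ be the other side. Then:

- Each half-open unit interval contains fewer than $K$ values of $Z$.
- Each value of $Z$ has multiplicity less than $w$.
- Each window of $Z$ has more than $w/K$ entries, and so contains a value of multiplicity at least $w/K^2$. Call such a value *heavy*.

We can therefore choose $M$ heavy values $z$ for which the intervals $[z,z+D]$ are disjoint. Put $\kappa=w/(2K^2D^2)$.

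Consider one of these intervals, translated to $[0,D]$. Let $F(u)$ count the entries of $Z$ in $[0,u)$, and let $q$ be the multiplicity of 0. Let $\Gamma$ consist of the integers and the values of $Z$ in $[0,D]$. Let $\Phi$ be the lower convex hull of the points $(x,F(x)+\kappa x^2)$, $x\in\Gamma$. The length of an edge will mean its horizontal length.

*Case 1: For one of the intervals, every edge of $\Phi$ has length at most 4.* All slopes of $\Phi$ are then at least $q/4$, since the first one is. Along an edge, $F$ changes by at most $4Kw$, and $\kappa x^2\le w$ throughout. Hence $|F-\Phi|\le h$ on $[0,D]$, where $h=5Kw$.

It follows that every half-open subinterval of length $\omega$ contains at least $q\omega/4-2h\ge100K^2w$ entries. Also, $\Phi$ rises by at most $rKw+2h\le rh$ on any subinterval of length $r$.

The $r$ second differences
$$\Phi(y+r)+\Phi(y-r)-2\Phi(y),\qquad y=r^2,\ r^2+r,\ \ldots,\ 2r^2-r,$$
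telescope to at most $rh$. Choose as center a $y$ whose second difference is at most $h$. By convexity, $g\ge g_0=2\Phi(y)-2h$ on $[y,1.6y]$, and $g\le g_0+5h$ on $[y,y+r]$.

Apply Lemma 2.5 to $Z$, trimmed below 0, with $T=5h$. Its hypotheses hold because $T/q\le25K^3$ and $4KT=100K^2w$. We obtain $K$ free values of $Z$, and hence of $A$.

*Case 2: For each of the $M$ intervals, $\Phi$ has an edge $[s,t]$ with $t-s>4$.* Put $y=(s+t)/2$. Let $\ell$ be the linear function that agrees with $F$ at $s$ and $t$. It is nondecreasing. For $x\in\Gamma\cap[s,t]$ we have
$$F(x)\ge\ell(x)+\kappa(x-s)(t-x).$$
For real $u\in[s,t]$, the least $x\in\Gamma$ with $x\ge u$ satisfies $x<u+1$ and $F(x)=F(u)$. Hence $F\ge\ell$ on $[s,t]$, and $F\ge\ell+\kappa$ on $[s+1,y]$.

Since $g$ is integer-valued, Lemma 2.4 applies with $\beta=s+1$ and $T=\lceil\kappa\rceil$. Call $[s,t)$ a *block*. Its records lie in $[s,s+1)$, so some value $z^*$ occurs among them at least $\kappa/K$ times.

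Over all blocks, these occurrences number at least $M\kappa/K=w$. Take $w$ of them as the deleters. Twin all other records and all entries of $Z$ outside the blocks. Within each block, use the pairs of Lemma 2.4 for the entries that are not records.

Consider a packing that respects the marks. We show, going from left to right, that the $Z$-slots created for a block, or for a value outside the blocks, hold exactly the items of that block or value.

For a value outside the blocks this is immediate, since all smaller items have been used. At a block $[s,t)$, only items that are at least $s$ remain. The fillers from Lemma 2.4 can thus hold only items below $t$. The twin bins of records can hold only items below $s+2<y$. The same is true of the $Z$-slots of cross bins, because $W$ has diameter 1. By counting, these slots hold exactly the items of the block.

By Lemma 2.4, the slots created for the records hold a multiset that dominates the doubled records. The records below $z^*$ were twinned, and the total capacity of their bins forces those bins to absorb all items of this multiset that are below $z^*$. So each cross bin of the block holds a $Z$-item that is at least $z^*$, as required. ❑

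**Proof of Claim 2.3** Apply Lemma 2.7 with the $B$ of Lemma 2.8. If it yields an exposed pair, apply Lemma 2.8. ❑ Claim 2.3

## 3 The Dichotomy and Its Limits

For a general scoring function $f$, let $d_f(m)=\max_{m'\le m}d(f(0^{m'}))$. Call $f$ *diverse* if there is an $\epsilon>0$ such that $d_f(m)\ge m^\epsilon$ for all large $m$. Call $f$ *moderate* if $\mathrm{spr}(f(0^m))\le2^{m^{o(1)}}$.

To prove that a problem is not NP-hard, some assumption is needed. We use the following one.

$(*)$ There is a $\gamma>0$ such that each deterministic algorithm for SAT, for all large $n$, takes more than $2^{n^\gamma}$ steps on some formula of length at most $n$.

**Theorem 3.1** *Let $f$ be a general scoring function.*

1. *If $f$ is moderate and diverse, then $\mathrm{CMP}_f$ is NP-complete, even with exactly two manipulators.*
2. *If $f$ is not diverse and $(*)$ holds, then $\mathrm{CMP}_f$ is not NP-hard.*
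3. *If $f$ has polynomially bounded spread and $(*)$ holds, then $\mathrm{CMP}_f$ is solvable in quasipolynomial time if and only if $d_f(m)\le(\log m)^{O(1)}$.*

**Proof** Membership in NP is clear. For part 1, given $n$, put $M=\lceil n^{2c/\epsilon}\rceil$. For large $n$, some $m\le M$ has $d(f(0^m))\ge M^\epsilon$, and every $m\le M$ has $b(f(0^m))\le M^{\epsilon/(2c)}$. Find such an $m$ and apply Theorem 2.1.

For the upper bounds we use the dynamic program of [HS16]. All manipulators rank $p$ first. For each other candidate in turn, choose how many times it receives each of the $d$ scores, with $k$ scores in all, and keep track of the number of copies used of each score. A consistent choice yields $k$ votes, because a $k$-regular bipartite multigraph splits into $k$ perfect matchings. On inputs of length $N$, this takes time $N^{O(d)}$.

For part 2, suppose that there is a reduction from SAT running in time $n^e$. For every $\epsilon>0$ there are infinitely many $M$ with $d_f(M)<M^\epsilon$. For such an $M$, all formulas of length at most $M^{1/e}$ are decided in time $M^{O(M^\epsilon)}$. For $\epsilon<\gamma/e$ this contradicts $(*)$.

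The dynamic program also gives the "if" direction of part 3. Conversely, suppose that $d_f$ is not polylogarithmic. Then for every $h$, infinitely many $m$ have $d(f(0^m))\ge(\log m)^h$. Since $b=O(\log m)$, Theorem 2.1 applies at these $m$ with $n=\lfloor(\log m)^{h/c-2}\rfloor$. Given a formula, search for the first suitable $m$ and run the supposed quasipolynomial algorithm. For these $n$ this takes time $2^{(\log m)^{O(1)}}$, with an exponent independent of $h$. For large $h$ this contradicts $(*)$. ❑

One might hope to replace "not NP-hard" by "in P." Ladner's method of delayed diagonalization [Lad75] shows that this is impossible, as was conjectured in [HS16].

**Theorem 3.2** *If $\mathrm{P}\ne\mathrm{NP}$, then there is a pure $f$, with scores in $\{0,\ldots,m-1\}$, for which $\mathrm{CMP}_f$ is neither in P nor NP-complete.*

**Proof** Let $f(0^m)=(e_m,e_m-1,\ldots,1,0,\ldots,0)$, where $e_1=0$ and $e_{m+1}-e_m\in\{0,1\}$. We define the numbers $e_m$ in stages.

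During stage $2i$, set $e_{m+1}=e_m+1$. At each $m$, spend $m$ steps searching, in a fixed order, for an input on which the $i$th clocked polynomial-time algorithm fails to decide $\mathrm{CMP}_f$.

During stage $2i+1$, set $e_{m+1}=e_m$. At each $m$, spend $m$ steps searching for a formula on which the $i$th clocked polynomial-time function fails to reduce SAT to $\mathrm{CMP}_f$.

A stage ends when its search succeeds. The searches use only the vectors already defined, so $f$ is polynomial-time computable.

If an even stage never ended, $\mathrm{CMP}_f$ would be in P and, by Theorem 3.1, NP-complete. If an odd stage never ended, it would be NP-complete and, having bounded diversity, in P. So every stage ends. ❑

One might also hope to remove the word "moderate." That too is impossible, unless $\mathrm{P}=\mathrm{NP}$. The examples below are not pure.

**Theorem 3.3** *There is an $f$ with $d(f(0^m))=m-1$ for which $\mathrm{CMP}_f$ is in P. Moreover, for every $\delta>0$ there is a diverse $f$ with spread at most $2^{m^\delta}$ for which the two-manipulator problem is in P.*

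**Proof** For $1\le e\le m-1$, put $M=2^{e^3}$ and consider the vector
$$(0,\ldots,0,-1,-M,\ldots,-M^{e-1}).$$
With $p$ ranked first, each other candidate has a nonnegative *demand*, the least total penalty that it must receive. There are $k$ penalties of each size $M^j$, and each candidate can take at most $k$ penalties. Any distribution that obeys this limit can be completed and turned into votes as in the proof of Theorem 3.1.

Suppose that $k<M$. The numbers of penalties of each size in a bundle are then the base-$M$ digits of its total. Round each demand up to the least integer with digit sum at most $k$. This does not change the answer, and it is easy to do, since the result is the demand rounded up to a multiple of some power of $M$.

Comparing digits from the top shows that any bundle meeting a rounded demand contains at most $k$ penalties that already meet it. So we may now ignore the limit of $k$ penalties.

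Repeatedly give a largest remaining penalty $x$ to a candidate with the largest remaining demand. To see that this is correct, take a solution that distributes all penalties but gives that candidate none of size $x$. The smaller penalties total less than $x$. So the candidate can exchange bundles with a holder of $x$, and both demands are still met.

For the first assertion, take $e=m-1$. The remaining case $k\ge M$ is an integer program with at most $m^2$ variables. Kannan's algorithm [Kan87] solves it in time $2^{O(m^2\log m)}$ times a polynomial in the input length, which is polynomial because $k\ge2^{(m-1)^3}$.

For the second assertion, assume $\delta<1$ and take $e=\lfloor m^{\delta/4}\rfloor$. The spread is at most $2^{e^4}\le2^{m^\delta}$, and $2<M$ for all large $m$. ❑

## 4 Conclusions

Diversity governs the complexity of manipulating scoring rules even when voters carry no weights. With weights, the threshold for NP-completeness is a diversity of two [HH07]. Without weights, for moderate rules and under $(*)$, it is a diversity of $m^{\Omega(1)}$, and above that threshold two manipulators are already enough.

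We have not classified the rules that are not moderate. Theorem 3.3 shows that such a classification must depend on more than diversity. We also leave open exactly which rules of small diversity are in P, and what happens when the coalition size is fixed at three or more.
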